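\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\DeclareMathOperator{\diag}{diag}

\title{Images of multilinear polynomials on Albert algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{images of polynomials, multilinear polynomials, Albert algebras, associators, L'vov--Kaplansky conjecture.}
\subjclass{17C40, 17C05, 16R10}

\begin{document}

\begin{abstract}
We disprove the analogue of the L'vov--Kaplansky conjecture for Albert algebras. It fails for every non-split Albert algebra over $\R$ or over a number field, and for every Albert algebra with nonzero invariant $f_5$ over a field of characteristic zero containing $\sqrt{-1}$. In each case a counterexample is given by the associator or by the product of two associators. For the Euclidean Albert algebra we prove the best possible substitute for the conjecture: every element in the linear span of the image of a multilinear polynomial is a sum of two values.
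\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a field. The L'vov--Kaplansky conjecture predicts that the values of a multilinear polynomial on the matrix algebra $M_n(K)$ form a vector space. Its model is the theorem of Shoda and of Albert and Muckenhoupt \cite{Shoda, AM} that every traceless matrix is a commutator. Another instance is Botha's theorem \cite{Botha} that every matrix of size at least two is a product of two commutators. The conjecture is known for $n=2$ over quadratically closed fields \cite{KBMR}. Over $\C$, Vitas proved it for polynomials of degree three \cite{Vitas3} and for $n$ large with respect to the degree \cite{VitasAsymptotic}. Accounts of the subject can be found in \cite{Survey, BM}.

The same question makes sense for nonassociative algebras. Kanel-Belov, Malev, Pines and Rowen \cite{Octonions} considered the conjecture for arbitrary finite-dimensional simple algebras and established it for octonions. For simple Jordan algebras the role of the commutator is played by the associator
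\[(x,y,z)=(xy)z-x(yz).\]
Gordon \cite{Gordon} showed, under suitable hypotheses on the base field, that every traceless element of a simple Jordan algebra is an associator. Ma and Oliva \cite{MaOliva} treated multilinear polynomials of degree three on real and complex symmetric matrices. Malev, Yavich and Shayer \cite{MYS} proved the conjecture, in all degrees, for the Jordan algebras of Hermitian $2\times 2$ matrices over the real numbers, the complex numbers, the quaternions and the octonions. They proposed extending their theorem to the Hermitian $3\times 3$ matrices over the octonions, that is, to the Euclidean Albert algebra $\A$. This is the basic case of the following instance of the generalized conjecture.

\begin{conjecture}\label{conj}
Let $J$ be an Albert algebra and let $f$ be a multilinear Jordan polynomial. Then the image of $f$ on $J$ is a vector space.
\end{conjecture}

In this paper we show that Conjecture \ref{conj} is false, and that it already fails for $\A$. The counterexamples are
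\[p_3=(x_1,x_2,x_3)\qquad\text{and}\qquad p_6=(x_1,x_2,x_3)(x_4,x_5,x_6),\]
so the Jordan analogues of the theorems of Shoda and of Botha both fail. The image of $p_6$ on $\A$ is exactly the cone $T(w)^2\leq 2T(w^2)$, where $T$ is the trace. More generally, on every non-split Albert algebra over $\R$ or over a number field, one of these two polynomials has an image which is not a vector space. The failure is not peculiar to ordered fields, since it also occurs over fields containing $\C$ (Theorem \ref{main}).

We then determine how far $\A$ is from satisfying the conjecture. For a multilinear polynomial of any degree, every element in the span of its image on $\A$ is a sum of two values (Theorem \ref{two}). Our results do not decide the conjecture for split Albert algebras, nor the original conjecture for $M_n(K)$.

\section{Preliminaries}

All fields have characteristic zero. The image of a polynomial $f(x_1,\dots,x_m)$ on an algebra $J$ is denoted by $f(J)$, and its elements are the \emph{values} of $f$. If $f$ is multilinear, then $f(J)$ is stable under multiplication by scalars and under automorphisms of $J$. The facts on Albert algebras recalled below can be found in \cite[Chapter IX]{Jacobson}, \cite[Chapter IX]{KMRT} and \cite{GPR}.

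Let $O$ be an octonion algebra over $K$, with norm form $n$, and let $\Gamma=(\gamma_1,\gamma_2,\gamma_3)$ be a triple of nonzero scalars. We denote by $H_3(O,\Gamma)$ the space of matrices
\begin{equation}\label{matrix}
u=\begin{pmatrix}
\xi_1 & \gamma_2u_3 & \gamma_3\overline{u}_2\\
\gamma_1\overline{u}_3 & \xi_2 & \gamma_3u_1\\
\gamma_1u_2 & \gamma_2\overline{u}_1 & \xi_3
\end{pmatrix},\qquad \xi_i\in K,\quad u_i\in O,
\end{equation}
with the product $uv=\frac12(u\cdot v+v\cdot u)$, where the dot is the matrix product. Its diagonal matrix units are denoted by $e_1,e_2,e_3$. An \emph{Albert algebra} is an algebra which becomes isomorphic to some $H_3(O,\Gamma)$ after an extension of scalars. An extension of degree $1$ or $3$ always suffices, and over $\R$ or a number field no extension is needed. The algebra $H_3(O,\Gamma)$ is \emph{split} if $n$ is isotropic. Over an algebraically closed field all Albert algebras are split and isomorphic.

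An Albert algebra $J$ has a linear trace $T$ and a cubic norm $N$. Putting $S(x)=\frac12(T(x)^2-T(x^2))$, we have
\begin{equation}\label{CH}
x^3-T(x)x^2+S(x)x-N(x)1=0.
\end{equation}
The bilinear form $T(xy)$ is nondegenerate and satisfies $T((xy)z)=T(x(yz))$. In particular, every associator lies in the space $J_0$ of traceless elements. When $K$ is algebraically closed, $J_0$ is an irreducible module for the automorphism group of $J$.

The \emph{adjoint} of $x$ is $x^{\#}=x^2-T(x)x+S(x)1$, and it satisfies $(x^{\#})^{\#}=N(x)x$. We say that $u$ has \emph{rank one} if $u\neq0$ and $u^{\#}=0$. If $N(y)\neq0$, the operator $U_y(u)=2y(yu)-y^2u$ is invertible and preserves the set of elements of rank one.

For the element \eqref{matrix}, with $(i,j,k)$ running over the cyclic permutations of $(1,2,3)$, we have
\begin{equation}\label{formulas}
T(u^2)=\sum_i\xi_i^2+2\sum_i\gamma_j\gamma_kn(u_i),\qquad (u^{\#})_{ii}=\xi_j\xi_k-\gamma_j\gamma_kn(u_i).
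\end{equation}

We write $\langle a_1,a_2,a_3\rangle\otimes n$ for the quadratic form $\sum_i a_in(v_i)$ on $O^3$. Springer's theorem states that an anisotropic quadratic form stays anisotropic over every extension of odd degree. If $L/K$ has odd degree and $J\otimes L\cong H_3(O,\Gamma)$, then the invariant $f_5(J)$ is nonzero exactly when $\langle\gamma_1,\gamma_2,\gamma_3\rangle\otimes n$ is anisotropic over $L$. This is all we shall use about $f_5$.

The \emph{Euclidean Albert algebra} $\A$ is obtained by taking $K=\R$, the real division octonions and $\Gamma=(1,1,1)$. It contains the real symmetric and the complex Hermitian $3\times3$ matrices as subalgebras. The roots of $N(t1-x)$ are called the \emph{eigenvalues} of $x$. We need the spectral theorem in the following form (see \cite[Chapters III and IV]{FK}).

\begin{theorem}\label{spectral}
Every element of $\A$ has three real eigenvalues, counted with multiplicity. Two elements with the same eigenvalues are conjugate under an automorphism of $\A$.
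\end{theorem}

Thus, whether an element of $\A$ is a value of $f$ depends only on its eigenvalues. We also need the description of the eigenvalues of a sum of two Hermitian matrices of size three \cite{Horn}; see also \cite[Section 1]{Fulton}.

\begin{theorem}\label{horn}
Let $a$, $b$, $\lambda$ be nonincreasing triples of real numbers such that $\sum_i\lambda_i=\sum_i a_i+\sum_i b_i$. There are complex Hermitian matrices with eigenvalues $a$ and $b$ whose sum has eigenvalues $\lambda$ if and only if
\[\lambda_{i+j-1}\leq a_i+b_j\quad(i+j\leq4),\qquad \lambda_{i+j-3}\geq a_i+b_j\quad(i+j\geq4).\]
\end{theorem}

\section{Associators and Their Products}

In this section we find a necessary condition for an element to be a value of $p_3$, and another one for $p_6$. We first check that these polynomials have enough values.

\begin{lemma}\label{span}
Let $J$ be an Albert algebra. Then $p_3(J)$ spans $J_0$, and the span of $p_6(J)$ contains $1$.
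\end{lemma}

\begin{proof}
The span of the image of a multilinear polynomial commutes with extension of scalars. So we may assume that $K$ is algebraically closed and $J=H_3(O,(1,1,1))$. For $j\neq k$, let $v$ have the entry $1$ in the positions $(j,k)$ and $(k,j)$, and zeros elsewhere. Then $e_jv=\frac12v$ and $v^2=e_j+e_k$, so
\[(e_j,v,v)=\tfrac12(e_k-e_j).\]
The span of $p_3(J)$ is therefore a nonzero invariant subspace of $J_0$, and it equals $J_0$. Moreover, the three elements $(e_k-e_j)^2=e_j+e_k$ are values of $p_6$, and their sum is $2\cdot1$.
\end{proof}

A matrix commutator $[x,y]$ is orthogonal, for the trace form, to all powers of $x$. The Jordan version of this familiar fact gives our first condition.

\begin{lemma}\label{rankone}
Let $z$ be a nonzero associator in an Albert algebra $J$ over $K$. Then there are an extension $L/K$ of degree $1$ or $3$ and an element $u\in J\otimes L$ of rank one such that $T(zu)=0$.
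\end{lemma}

\begin{proof}
Write $z=(a,x,b)$. Since $z\neq0$, the element $x$ is not a scalar. The cubic polynomial $N(t1-x)$ has a root $\theta$ in an extension $L$ of degree $1$ or $3$. Put $w=x-\theta1$, so that $w\neq0$ and $(w^{\#})^{\#}=N(w)w=0$. Let $u=w^{\#}$ if $w^{\#}\neq0$, and let $u=w$ otherwise. In both cases $u$ has rank one and is a linear combination of $1$, $x$ and $x^2$.

By the Jordan identity, the multiplications by $x$ and by $u$ commute. Using the associativity of the trace form, we get
\[T(zu)=T\big(((ax)b)u\big)-T\big((a(xb))u\big)=T\big(a(x(ub))\big)-T\big(a(u(xb))\big)=0.\qedhere\]
\end{proof}

\begin{lemma}\label{aniso}
Let $J=H_3(O,\Gamma)$ and let $z=\diag(\lambda_1,\lambda_2,\lambda_3)$. Assume that
\[\langle\lambda_1\gamma_1,\lambda_2\gamma_2,\lambda_3\gamma_3\rangle\otimes n\]
is anisotropic. If $L/K$ has odd degree, then $T(zu)\neq0$ for every $u\in J\otimes L$ of rank one.
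\end{lemma}

\begin{proof}
Suppose that $u^{\#}=0$ and $T(zu)=0$, and write $u$ as in \eqref{matrix}. Then $\sum_i\lambda_i\xi_i=0$, while \eqref{formulas} gives $\xi_1\xi_2=\gamma_1\gamma_2n(u_3)$ and $\xi_1\xi_3=\gamma_1\gamma_3n(u_2)$. Hence
\[0=\frac{\xi_1}{\gamma_1}\sum_i\lambda_i\xi_i=\lambda_1\gamma_1\,n(\xi_1/\gamma_1)+\lambda_2\gamma_2\,n(u_3)+\lambda_3\gamma_3\,n(u_2).\]
By Springer's theorem, $\xi_1=0$ and $u_2=u_3=0$. Permuting the indices cyclically, we obtain $u=0$.
\end{proof}

The condition for $p_6$ is an inequality.

\begin{lemma}\label{inequality}
Let $J$ be an Albert algebra over an ordered field, and assume that the form $T(x^2)$ is positive definite. If $a,b\in J_0$ and $w=ab$, then
\[T(w)^2\leq2T(w^2).\]
In particular, $w\neq1$.
\end{lemma}

\begin{proof}
We may assume that $a\neq0$, so that $\tau=T(a^2)>0$. By \eqref{CH} we have $a^3=\frac12\tau a+N(a)1$. Since $a$ and $b$ are traceless, it follows that
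\[T(wa^2)=T(ba^3)=\tfrac12\tau\,T(w),\qquad T(a^4)=\tfrac12\tau^2.\]
The Cauchy--Schwarz inequality $T(wa^2)^2\leq T(w^2)T(a^4)$ now gives the first assertion. For $w=1$ it would read $9\leq6$.
\end{proof}

On $\A$ this condition is also sufficient. The first assertion below reduces to real symmetric matrices, for which see \cite{MaOliva}; we include the short argument.

\begin{proposition}\label{cone}
We have $p_3(\A)=\A_0$ and
\[p_6(\A)=\{w\in\A\mid T(w)^2\leq2T(w^2)\}.\]
\end{proposition}

\begin{proof}
Every traceless real symmetric matrix is orthogonally similar to one with zero diagonal. By Theorem \ref{spectral}, it is enough for the first assertion to represent such a matrix as an associator. If $a=\diag(1,2,3)$ and $b=(b_{ij})$ is real symmetric, the entries of $(a,a,b)$ are $\frac14(i-j)^2b_{ij}$, and this gives the required representation.

Thus $p_6(\A)$ is the set of products of two traceless elements, and Lemma \ref{inequality} gives one inclusion. For the other, we may assume that $w=\diag(w_1,w_2,w_3)$. If some $w_i$ is zero, say $w_3=0$, then
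\[w=\diag(1,-1,0)\,\diag(w_1,-w_2,w_2-w_1).\]
Assume now that all $w_i$ are nonzero, and consider the quadratic form
\[Q=w_1a_2a_3+w_2a_1a_3+w_3a_1a_2\]
on the plane $a_1+a_2+a_3=0$. In the coordinates $a_1,a_2$, its discriminant is
\[(w_3-w_1-w_2)^2-4w_1w_2=2T(w^2)-T(w)^2\geq0.\]
So $Q$ vanishes at a nonzero real point $(a_1,a_2,a_3)$ of this plane. If some $a_i$ were zero, we would have $Q=w_ia_ja_k\neq0$. We may therefore put $b_i=w_i/a_i$, and the equation $Q=0$ says that $b_1+b_2+b_3=0$. Hence $w=\diag(a_1,a_2,a_3)\diag(b_1,b_2,b_3)$ is a product of two traceless elements.
\end{proof}

\section{Images of Multilinear Polynomials on Albert Algebras}

We can now give the counterexamples to Conjecture \ref{conj}.

\begin{theorem}\label{main}
Let $J$ be an Albert algebra over $K$.
\begin{enumerate}
\item Assume that $K$ is ordered, that $J=H_3(O,\Gamma)$, and that the norm of $O$ is positive definite. If $\gamma_1,\gamma_2,\gamma_3$ have the same sign, then $p_6(J)$ is not a vector space. Otherwise, $p_3(J)$ is not a vector space.
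\item Assume that $\sqrt{-1}\in K$ and $f_5(J)\neq0$. Then $p_3(J)$ is not a vector space.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) If the $\gamma_i$ have the same sign, then $T(x^2)$ is positive definite by \eqref{formulas}. The element $1$ lies in the span of $p_6(J)$ by Lemma \ref{span}, but it is not a value by Lemma \ref{inequality}.

If the signs differ, choose a permutation $(\lambda_1,\lambda_2,\lambda_3)$ of $\pm(1,1,-2)$ such that $\lambda_i\gamma_i>0$ for all $i$. The form in Lemma \ref{aniso} is then positive definite. By Lemmas \ref{rankone} and \ref{aniso}, the traceless element $\diag(\lambda_1,\lambda_2,\lambda_3)$ is not an associator. It lies in the span of $p_3(J)$ by Lemma \ref{span}.

(2) Choose $L/K$ of odd degree such that $J\otimes L=H_3(O,\Gamma)$. The element $y_0=\diag(3,4,5\sqrt{-1})$ of this algebra satisfies $T(y_0^2)=0$ and $N(y_0)\neq0$. By Springer's theorem, the nondegenerate quadratic form $T(y^2)$ is isotropic over $K$, so its $K$-rational zeros are Zariski dense in the quadric that it defines. Since $N$ does not vanish identically on this quadric, there is $y\in J$ with $T(y^2)=0$ and $N(y)\neq0$.

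The element $z=y^2$ is nonzero and traceless. Suppose that it is an associator. By Lemma \ref{rankone}, over some extension of $L$ of odd degree there is an element $u$ of rank one with $T(y^2u)=0$. Then $U_y(u)$ has rank one, and
\[T(U_y(u))=2T(y(yu))-T(y^2u)=T(y^2u)=0.\]
As $\langle\gamma_1,\gamma_2,\gamma_3\rangle\otimes n$ is anisotropic over $L$, this contradicts Lemma \ref{aniso} for $\lambda_1=\lambda_2=\lambda_3=1$. So $z$ is not a value of $p_3$, and Lemma \ref{span} completes the proof.
\end{proof}

\begin{corollary}\label{number}
Conjecture \ref{conj} fails for every non-split Albert algebra over $\R$ or over a number field.
\end{corollary}

\begin{proof}
Such an algebra has the form $H_3(O,\Gamma)$ with $n$ anisotropic. The form $n$ has dimension $8$, so it is definite at some ordering of $K$; for number fields this follows from the Hasse--Minkowski theorem. It is positive definite there because $n(1)=1$. Now apply Theorem \ref{main}(1).
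\end{proof}

\begin{example}
Let $K=\C(t_1,\dots,t_5)$, let $O$ be the octonion algebra with parameters $t_1,t_2,t_3$, and let $\Gamma=(1,t_4,t_5)$. Then $\diag(1,1,-2)$ is not an associator in $H_3(O,\Gamma)$.
\end{example}

\begin{proof}
The form in Lemma \ref{aniso} is diagonal, and its coefficients are, up to nonzero constants, distinct squarefree monomials in $t_1,\dots,t_5$. Comparing the parities of the exponents of leading monomials, we see that it is anisotropic. Apply Lemmas \ref{rankone} and \ref{aniso}.
\end{proof}

The rest of this section is devoted to arbitrary multilinear polynomials on $\A$. Fix such a polynomial $f(x_1,\dots,x_m)$ with real coefficients. On any Albert algebra over an extension of $\R$ we write
\[f=c\cdot1+g,\qquad c=\tfrac13T(f).\]
We regard $c$, $N(g)$ and the coordinates of $g$ as commutative polynomials in the $27m$ coordinates of $x_1,\dots,x_m$. We say that a polynomial \emph{divides $g$} if it divides every coordinate of $g$. Two elementary observations will be needed.

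\begin{lemma}\label{elementary}
\leavevmode
\begin{enumerate}
\item Let $\rho$ be an irreducible polynomial over an infinite field $F$, of degree one in some variable. If a polynomial $h$ over $F$ vanishes at all $F$-rational zeros of $\rho$, then $\rho$ divides $h$.
\item If $g\neq0$ on $\A$, then the values of $g$ do not all lie on one line through the origin.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), write $\rho=A\xi+B$, where $A\neq0$ and $B$ do not involve $\xi$. For some $k$ we have $A^kh=q\rho+r$, with $r$ independent of $\xi$. The polynomial $r$ vanishes at all $F$-rational points where $A$ does not, so $r=0$. Since $\rho$ does not divide $A$, it divides $h$.

For (2), Theorem \ref{spectral} shows that $g$ takes a nonzero traceless diagonal value, together with all its permutations. These span a plane.
\end{proof}

If $c\neq0$, then $c$ has degree at most one in each coordinate. It is therefore squarefree, and Lemma \ref{elementary}(1) applies to each of its irreducible factors. The next lemma restricts $f$ by evaluating it on a division algebra, a method used for associative matrices in \cite{KBMR}.

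\begin{lemma}\label{division}
Assume that $g\neq0$ on $\A$. Then $N(g)\neq0$. If also $c\neq0$, then $\gcd(c,N(g))$ divides $g$.
\end{lemma}

\begin{proof}
There is an Albert algebra $D$ over a field $F\supseteq\R$ whose norm has no nontrivial zero. For instance, take $F=\C(r,s,t)$, let $B$ be the symbol division algebra $(r,s)$ of degree $3$, and let $D$ be the first Tits construction $J(B,t)$. This is a division algebra because $t$ is not a reduced norm from $B$, the $t$-adic valuations of nonzero reduced norms being divisible by $3$ (see \cite[Chapter IX, Section 12]{Jacobson}).

The algebras $\A$ and $D$ become isomorphic over an algebraic closure of $F$, and an isomorphism respects $f$, $T$ and $N$. Greatest common divisors and divisibility of polynomials are unaffected by field extensions and by linear changes of coordinates. So it is enough to prove the assertions for $D$.

At every point of $D^m$ where $N(g)$ vanishes, $g$ vanishes too. This proves that $N(g)\neq0$. By Lemma \ref{elementary}(1), it also proves that every common irreducible factor of $c$ and $N(g)$ over $F$ divides $g$. Since $c$ is squarefree, the lemma follows.
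\end{proof}

\begin{lemma}\label{values}
Assume that $g\neq0$ on $\A$.
\begin{enumerate}
\item There is $\kappa\in\R$ such that $\kappa1+\diag(1,0,-1)$ is a value of $f$. If $c\neq0$, then $\kappa$ can be chosen nonzero.
\item The polynomial $f$ has a nonzero traceless value.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $g=d\,g'$, where $d$ is the greatest common divisor of the coordinates of $g$. By Lemma \ref{elementary}(2), $g'$ is not constant, so it involves some $x_l$. Factors of a polynomial homogeneous in $x_l$ are homogeneous in $x_l$. Hence $g'$ is linear in $x_l$, and $d$ does not involve $x_l$.

By Lemma \ref{division}, the polynomial $N(g')=N(g)/d^3$ is nonzero. It is homogeneous of degree $3$ in $x_l$, so it has an irreducible real factor $\pi$ of odd degree in $x_l$. This factor divides neither $d$ nor $g'$, so there is a coordinate $h$ of $g$ which is not divisible by $\pi$. If $c\neq0$, Lemma \ref{division} shows that $\pi$ does not divide $c$, and in this case we replace $h$ by $ch$.

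The polynomial $\pi$ changes sign when $x_l$ is replaced by $-x_l$. An irreducible real polynomial which changes sign divides every polynomial vanishing on its real zeros \cite[Theorem 4.5.1]{BCR}. So there is a point of $\A^m$ where $\pi=0$ and $h\neq0$. At this point $g$ is nonzero, traceless and of norm zero, so its eigenvalues are $\alpha,0,-\alpha$ with $\alpha>0$. If $c$ is a nonzero polynomial, it does not vanish at this point. It remains to divide by $\alpha$ and apply Theorem \ref{spectral}.

(2) We may assume that $c\neq0$. If $g$ vanished at all real zeros of $c$, then $c$ would divide $g$ by Lemma \ref{elementary}(1). As $c$ and $g$ have the same degree, $g/c$ would be constant, contrary to Lemma \ref{elementary}(2).
\end{proof}

\begin{theorem}\label{two}
Let $f$ be a multilinear Jordan polynomial with real coefficients. Then $f(\A)+f(\A)$ is one of the vector spaces $\{0\}$, $\R1$, $\A_0$ and $\A$. In particular, every element in the span of $f(\A)$ is a sum of two values of $f$, and the number two cannot be lowered in general.
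\end{theorem}

\begin{proof}
The last assertion follows from Theorem \ref{main}. If $g=0$, then $f(\A)$ is $\{0\}$ or $\R1$. If $g\neq0$ and $c=0$, then Lemma \ref{values}(1) shows that all multiples of the elements $e_i-e_j$ are values. A traceless diagonal matrix with entries $\lambda_i$ equals $\lambda_1(e_1-e_2)+\lambda_3(e_3-e_2)$, so $f(\A)+f(\A)=\A_0$ by Theorem \ref{spectral}.

From now on let $g\neq0$ and $c\neq0$. Take $\kappa\neq0$ as in Lemma \ref{values}(1), and let $v$ be a nonzero traceless value. For $\alpha\geq0$, denote by $\mathcal O_\alpha$ the set of complex Hermitian $3\times 3$ matrices with eigenvalues $\alpha,0,-\alpha$. It is connected and equal to $-\mathcal O_\alpha$. Therefore
\begin{equation}\label{stock}
y+\kappa\alpha1\in f(\A)\quad\text{and}\quad y-\kappa\alpha1\in f(\A)\qquad\text{for all }y\in\mathcal O_\alpha.
\end{equation}

Let $w\in\A$. After applying an automorphism, and replacing $w$ by $-w$ if necessary, we may write
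\[w=z+\varepsilon\kappa\sigma1,\qquad z=\diag(p,\,q-p,\,-q),\]
where $\varepsilon=\pm1$, $\sigma\geq0$ and $0\leq p\leq q\leq2p$. The inequalities on $p$ and $q$ say that the entries of $z$ are nonincreasing and that the middle one is nonnegative. By Theorem \ref{horn} and a unitary conjugation, we have $z\in\mathcal O_\alpha+\mathcal O_\beta$ whenever
\begin{equation}\label{region}
\alpha+\beta\geq q,\qquad\min(\alpha,\beta)\geq q-p,\qquad|\alpha-\beta|\leq p.
\end{equation}
We distinguish three cases.

\emph{Case 1: $\sigma\geq q$.} The numbers $\alpha=\beta=\sigma/2$ satisfy \eqref{region}, since $q/2\geq q-p$. Writing $z=y+y'$ with $y\in\mathcal O_\alpha$ and $y'\in\mathcal O_\beta$, we get
\[w=(y+\varepsilon\kappa\alpha1)+(y'+\varepsilon\kappa\beta1),\]
which is a sum of two values by \eqref{stock}.

\emph{Case 2: $\sigma\leq p$.} Now $\alpha=q+\sigma$ and $\beta=q$ satisfy \eqref{region}, and in the same way
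\[w=(y+\varepsilon\kappa\alpha1)+(y'-\varepsilon\kappa\beta1).\]

\emph{Case 3: $p<\sigma<q$.} By \eqref{stock}, it is enough to find $y\in\mathcal O_\sigma$ such that $z-y$ is a value. For a nonzero $x\in\A_0$, put
\[\varphi(x)=\frac{54\,N(x)^2}{T(x^2)^3}.\]
The discriminant of $N(t1-x)$ is $\frac12T(x^2)^3-27N(x)^2\geq0$, so $0\leq\varphi(x)\leq1$. If $\varphi(x)=\varphi(v)$, then some multiple $v'$ of $v$ satisfies $T((v')^2)=T(x^2)$ and $N(v')=N(x)$. In that case $x$ has the same eigenvalues as $v'$, and so it is a value of $f$.

Put $s=q-p$, so that $0<s\leq p<\sigma<p+s$. The matrix $z$ is invertible, so it does not lie in $\mathcal O_\sigma$, and $y\mapsto\varphi(z-y)$ is a continuous function on $\mathcal O_\sigma$. This function takes the value $0$, because $\alpha=\beta=\sigma$ satisfy \eqref{region}. To see that it takes the value $1$, consider the triples
\[a=(\sigma,0,-\sigma),\qquad b=(s,s,-2s),\qquad\lambda=(p,s,-p-s).\]
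For these, the inequalities of Theorem \ref{horn} are
\begin{gather*}
\max(\sigma-2s,\ s,\ s-\sigma)\leq p\leq\sigma+s,\\
\max(-2s,\ s-\sigma)\leq s\leq\min(\sigma+s,\ s),\\
-\sigma-2s\leq-p-s\leq\min(\sigma-2s,\ s,\ s-\sigma),
\end{gather*}
and all of them follow from $0<s\leq p<\sigma<p+s$. So for some $y\in\mathcal O_\sigma$ the matrix $z-y$ has eigenvalues $s,s,-2s$, and then $\varphi(z-y)=1$.

Since $\mathcal O_\sigma$ is connected, there is $y\in\mathcal O_\sigma$ with $\varphi(z-y)=\varphi(v)$. Then $w=(y+\varepsilon\kappa\sigma1)+(z-y)$ is a sum of two values. We conclude that $f(\A)+f(\A)=\A$.
\end{proof}

\section{Final Considerations}

We close with two remarks and with the cases that remain undecided.

\begin{remark}
The degree of the counterexample $p_3$ is the least possible. A nonzero multilinear Jordan polynomial of degree at most two is a multiple of $x_1$ or of $x_1x_2$, so it is surjective on every unital Jordan algebra.
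\end{remark}

\begin{remark}
There are three real Albert algebras. For the Euclidean one, every traceless element is an associator, but $1$ is not a product of two associators. For the algebra built from the division octonions and $\Gamma=(1,1,-1)$, Lemmas \ref{rankone} and \ref{aniso} show that none of the elements $\diag(\lambda,\mu,-\lambda-\mu)$ with $\lambda\mu>0$ is an associator. The third algebra is split.
\end{remark}

Both obstructions in Section 3 come from anisotropic quadratic forms, so they give no information about split algebras.

\begin{problem}
Does Conjecture \ref{conj} hold for split Albert algebras, and in particular over algebraically closed fields?
\end{problem}

The proof of Theorem \ref{two} relies on the spectral theorem, which is special to the Euclidean case.

\begin{problem}
Let $J$ be an arbitrary Albert algebra and let $f$ be a multilinear polynomial. Is every element in the span of $f(J)$ a sum of two values of $f$?
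\end{problem}

\end{document}
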